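# A short proof of the classification of compact geodesic orbit spaces with two isotropy summands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Chen–Nikonorov classification of compact simply connected geodesic orbit spaces with two isotropy summands. The main tool is an elementary trace inequality. The proof uses no classification of spaces with two summands, of representations with nontrivial principal isotropy, or of geodesic orbit fibrations. It also shows that two known spaces must be added to the original list.

## 1. Introduction

Let $G$ be a compact connected Lie group acting almost effectively on a simply connected space $G/H$. Then $H$ is connected. An invariant Riemannian metric is *geodesic orbit* (GO) if every geodesic is an orbit of a one-parameter subgroup of $G$. The terms *normal* and *naturally reductive* also refer to $G$. In both theorems below, the isotropy representation is the sum of two irreducible real representations.

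**Theorem A.** *Let $G$ be simple. If $G/H$ has a GO metric that is not normal, then there is a subgroup $K$ with $H\subset K\subset G$ and $G/K$ symmetric, and the triple is locally isomorphic to one of the following.*

| No. | $H$ | $K$ | $G$ | Range |
|---|---|---|---|---|
| 1 | $G_2$ | $Spin(7)$ | $Spin(8)$ | |
| 2 | $G_2\times SO(2)$ | $SO(7)\times SO(2)$ | $SO(9)$ | |
| 3 | $U(n)$ | $SO(2n)$ | $SO(2n+1)$ | $n\ge2$ |
| 4 | $SU(2n+1)$ | $U(2n+1)$ | $SO(4n+2)$ | $n\ge2$ |
| 5 | $Spin(7)$ | $SO(8)$ | $SO(9)$ | |
| 6 | $SU(m)\times SU(n)$ | $S(U(m)U(n))$ | $SU(m+n)$ | $m>n\ge1$ |
| 7 | $Sp(n)U(1)$ | $S(U(2n)U(1))$ | $SU(2n+1)$ | $n\ge2$ |
| 8 | $Sp(n)U(1)$ | $Sp(n)\times Sp(1)$ | $Sp(n+1)$ | $n\ge1$ |
| 9 | $Spin(10)$ | $Spin(10)SO(2)$ | $E_6$ | |
| 10 | $Spin(7)\times SO(2)$ | $SO(8)\times SO(2)$ | $SO(10)$ | |
| 11 | $Spin(7)\times SO(3)$ | $SO(8)\times SO(3)$ | $SO(11)$ | |

*Conversely, each of these spaces has two isotropy summands, and all its invariant metrics are GO. The space of invariant metrics has dimension $3$ in row 1 and dimension $2$ otherwise.*

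**Theorem B.** *If $G$ is not simple, every invariant metric on $G/H$ is naturally reductive, hence GO.*

### Previous results and a correction

These theorems are due to Chen and Nikonorov [CN, Theorems 2 and 1], except that their list has only rows 1–9. **As printed, that list is incomplete.** Rows 10 and 11 have dimensions $23$ and $31$, while the only other entries with the same groups $G$ have dimensions $21$ and $30$. The two spaces are not new: both occur in Tamaru's table [Ta].

The proof in [CN] combines three classifications:

- the Dickinson–Kerr list of all spaces with two summands [DK], which He showed to be incomplete [He];
- the Hsiang–Hsiang tables of principal isotropy groups [HH], used to exclude 39 entries of that list;
- Tamaru's classification of GO spaces fibred over irreducible symmetric spaces, which rests on the classification of polar representations.

Recently H. Chen, Z. Chen, Yan and Zhu [CCYZ] classified the GO metrics for simple $G$ and arbitrary $H$. Theorem A, including rows 10 and 11, can be read off from their more general result. Their proof treats the classical families separately, and for the exceptional groups it uses inventories of embedded subalgebras and branching calculations.

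### What is new

The contribution here is the proof, which uses none of these classifications. Proposition 3 shows that a non-normal GO metric forces a strict inequality between trace forms. Outside the Hermitian and equal-rank cases, which are handled directly, this inequality quickly leaves only
$$\mathfrak g_2\subset\mathfrak{so}(7),\qquad \mathfrak{spin}(7)\subset\mathfrak{so}(8),\qquad \mathfrak{sp}(n)\subset\mathfrak{su}(2n).$$

Besides textbook facts on roots, weights and small representations, we quote three classical results, each stated where it is used. They are the geodesic lemma, Kostant's theorem on naturally reductive metrics, and the description of Hermitian symmetric spaces of tube type.

## 2. The geodesic orbit condition

Modules are real and Euclidean, with skew-symmetric action. Their weights are those of the complexification. The stabilizer of a vector $x$ in a Lie algebra $\mathfrak a$ is written $\mathfrak a_x$.

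Fix an invariant inner product $\langle\,,\rangle$ on $\mathfrak g$ and put $\mathfrak m=\mathfrak h^\perp$. By almost effectiveness, $\mathfrak h$ contains no nonzero ideal of $\mathfrak g$ and acts faithfully on $\mathfrak m$. An invariant metric has the form $g=\langle A\,\cdot,\cdot\rangle$, where $A$ is a positive symmetric equivariant operator on $\mathfrak m$.

The geodesic lemma [KV] says that $g$ is GO if and only if for each $\xi\in\mathfrak m$ there is $Z\in\mathfrak h$ with $\langle[\xi+Z,\eta],A\xi\rangle=0$ for all $\eta\in\mathfrak m$. For $\eta\in\mathfrak h$ this identity is automatic. So the condition is
$$[\xi+Z,A\xi]=0.\tag{1}$$

The first lemma holds for any number of summands. It is used in the same way in [CCYZ].

**Lemma 1.** *If (1) has a solution $Z(\xi)$ that is linear and equivariant in $\xi$, then $g$ is naturally reductive. If also $\mathfrak g$ is simple, then $Z=0$ and $A$ is scalar.*

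*Proof.* The space $\mathfrak p=\{\xi+Z(\xi)\}$ is an invariant complement to $\mathfrak h$. By (1), $g([x,y]_{\mathfrak p},x)=0$ for $x,y\in\mathfrak p$, which is natural reductivity.

By Kostant's theorem [Ko, Theorem 4], the metric on $\mathfrak p$ then extends to an invariant symmetric bilinear form on the ideal $\mathfrak p+[\mathfrak p,\mathfrak p]$, for which $\mathfrak p$ is orthogonal to the intersection of this ideal with $\mathfrak h$. If $\mathfrak g$ is simple, the ideal is $\mathfrak g$ and the form is a multiple of $\langle\,,\rangle$. Hence $\mathfrak p=\mathfrak m$ and $A$ is scalar. ∎

If $\phi$ is an equivariant linear map from an irreducible submodule of $\mathfrak m$ to $\mathfrak h$, then
$$[\phi x,x]=0.\tag{2}$$
Indeed, $\phi$ is zero or injective, and $\phi[\phi x,x]=[\phi x,\phi x]=0$.

Now suppose that $\mathfrak m$ has two summands and $A$ is not scalar. Then $A$ has two irreducible eigenspaces $U,V$, with eigenvalues $a\ne b$. The next criterion, and the change of sign in its proof, come from [CN, Theorem 3].

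**Lemma 2.** *The metric is GO if and only if*
$$[X,Y]\in[\mathfrak h_X,Y]+[\mathfrak h_Y,X]\qquad\text{for all }X\in U,\ Y\in V.\tag{3}$$

*Proof.* For $\xi=X+Y$, equation (1) reads
$$(a-b)[X,Y]=a[Z,X]+b[Z,Y].$$
If $[X,Y]=[Z_1,Y]+[Z_2,X]$ with $Z_1\in\mathfrak h_X$ and $Z_2\in\mathfrak h_Y$, a solution is
$$Z=(a-b)(Z_1/b+Z_2/a).\tag{4}$$

Conversely, let $Z$ and $Z'$ be solutions for $X+Y$ and $X-Y$. Adding the two equations gives $a[Z+Z',X]+b[Z-Z',Y]=0$. The two terms lie in $U$ and $V$, so $Z+Z'\in\mathfrak h_X$ and $Z-Z'\in\mathfrak h_Y$. Subtracting the equations now gives (3). ∎

## 3. A trace inequality

Let $\mathfrak a$ be a compact Lie algebra. For an $\mathfrak a$-module $M$ and $z\in\mathfrak a$, put $|z|_M^2=-\operatorname{tr}_M(z^2)\ge0$. Call $x\in M$ *regular* if $\dim\mathfrak a x$ is maximal. Regular vectors are dense.

We use an observation of Andreev, Vinberg and Élashvili [AVE]:
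$$|z|^2_M=|z|^2_{\mathfrak a}-|z|^2_{\mathfrak a_x}\qquad\text{if $x$ is regular and }z\in\mathfrak a_x.\tag{5}$$
To prove it, take $y\in M$ and note that $zy=t^{-1}z(x+ty)\in\mathfrak a(x+ty)$ for $t\neq0$. By regularity, these subspaces converge to $\mathfrak a x$ as $t\to0$. Hence $zM\subset\mathfrak a x\cong\mathfrak a/\mathfrak a_x$, and (5) follows.

The key step is to apply (5) twice.

**Proposition 3.** *Let $U,W$ be $\mathfrak a$-modules, and let $\rho:U\to\mathfrak{so}(W)$ be an equivariant linear map with $\rho(X)Y\in\mathfrak a_XY$ for all $X\in U$, $Y\in W$. Suppose that $\rho(U)\not\subset\mathfrak a|_W$. Then $\mathfrak a$ has a simple ideal $\mathfrak s$ such that*
$$|z|_U^2+|z|_W^2<|z|_{\mathfrak s}^2\qquad\text{for all }0\ne z\in\mathfrak s.\tag{6}$$

*Proof.* Choose a regular $X\in U$ with $\rho(X)\notin\mathfrak a|_W$, and put $\mathfrak l=\mathfrak a_X$. Since $\rho(X)$ commutes with $\mathfrak l$, the algebra $\widehat{\mathfrak l}=\mathfrak l\oplus\mathbb R\rho(X)$ acts on $W$. Choose $Y\in W$ regular for $\widehat{\mathfrak l}$.

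By hypothesis, $Y$ is annihilated by an element $\zeta=\rho(X)+z_0+z$, with $z_0$ central in $\mathfrak l$ and $z\in[\mathfrak l,\mathfrak l]$. The operator $C=\rho(X)+z_0|_W$ is nonzero by the choice of $X$. It commutes with $\mathfrak l$, so $\operatorname{tr}_W(Cz)=0$. Applying (5) at $Y$ and then at $X$ gives
$$|z|_W^2<|\zeta|_W^2\le|\zeta|^2_{\widehat{\mathfrak l}}=|z|^2_{\mathfrak l}=|z|^2_{\mathfrak a}-|z|^2_U .$$

Thus the invariant form $|\cdot|^2_{\mathfrak a}-|\cdot|^2_U-|\cdot|^2_W$ takes a positive value on $[\mathfrak a,\mathfrak a]$. There it is a linear combination of the Killing forms of the simple ideals, so it is positive definite on one of them. ∎

## 4. Theorem A: the list is complete

Let $\mathfrak g$ be simple and let $g$ be GO but not normal. Define the equivariant map
$$\rho:U\to\mathfrak{so}(V),\qquad\rho(X)Y=[X,Y]_V .$$
By (3),
$$\rho(X)Y\in[\mathfrak h_X,Y].\tag{7}$$

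After interchanging $U$ and $V$ if necessary, we have $\rho(U)\not\subset\mathfrak h|_V$. Otherwise $[X,Y]=[\phi X,Y]+[\psi Y,X]$ for equivariant linear maps $\phi:U\to\mathfrak h$ and $\psi:V\to\mathfrak h$. Then (2) and (4) give a linear equivariant solution of (1), contrary to Lemma 1.

Since $U$ is irreducible, $\rho$ is injective and $\rho(U)\cap\mathfrak h|_V=0$. An element of $\mathfrak h$ that annihilates $V$ commutes with $\rho(U)$, so it annihilates $U$ too and is zero. We may therefore regard
$$\mathfrak h\oplus U\subset\mathfrak{so}(V)\tag{8}$$
as an inclusion of $\mathfrak h$-modules. There are three cases.

### 4.1. The case $\dim U=1$

Let $U=\mathbb RX$ and $\mathfrak k=\mathfrak h\oplus U$. Then $X$ is central in $\mathfrak k$, so $\operatorname{ad}X$ preserves $V$. By Schur's lemma we can scale $X$ so that $(\operatorname{ad}X)^2=-1$ on $V$. The involution $\exp(\pi\operatorname{ad}X)$ shows that $(\mathfrak g,\mathfrak k)$ is an irreducible Hermitian symmetric pair, and $\mathfrak h=[\mathfrak k,\mathfrak k]$.

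For any such pair, condition (3) says exactly that
$$\mathfrak k_Y\not\subset\mathfrak h\qquad\text{for all }Y\in V.\tag{9}$$

We recall the following classical facts ([Hel, Ch. VIII, §7] and [KW]). Harish-Chandra's strongly orthogonal roots give a direct sum $\mathfrak f$ of root subalgebras $\mathfrak{su}(2)$, normalized by $X$, whose root planes lie in $V$. Every $K$-orbit in $V$ meets $\mathfrak f\cap V$. One has $X\in\mathfrak f$ exactly when the pair is of tube type. The pairs not of tube type are the pairs $(G,K)$ in rows 4, 6 and 9.

If $X\in\mathfrak f$, then, working in each $\mathfrak{su}(2)$, we can write $X=[Y,Y']$ with $Y,Y'\in V$. Hence $X\perp\mathfrak k_Y$, and (9) fails.

If $X\notin\mathfrak f$, the component of $X$ orthogonal to $\mathfrak f$ lies in $\mathfrak k\setminus\mathfrak h$ and centralizes $\mathfrak f$. So (9) holds on $\mathfrak f\cap V$, and by $K$-invariance on all of $V$.

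This case therefore gives exactly rows 4, 6 and 9, and these rows satisfy (3).

### 4.2. The case $\operatorname{rank}\mathfrak h=\operatorname{rank}\mathfrak g$

Equal-rank GO spaces were classified by root methods in [AA, AN]. For two summands a direct argument is short.

Split the roots of $\mathfrak g$ as $R_0\sqcup R_U\sqcup R_V$, according to $\mathfrak g=\mathfrak h\oplus U\oplus V$. Choose root vectors with $E_{-\alpha}=\overline{E_\alpha}$. We claim that
$$\alpha,\beta\in R_V,\quad\alpha+\beta\in R_U\quad\Longrightarrow\quad\beta-\alpha\in R_0.\tag{10}$$
Put $Y=E_\alpha+E_{-\alpha}$. The vector $\rho(E_{\alpha+\beta})Y$ has a nonzero $E_\beta$-component, and it lies in $[\mathfrak h^{\mathbb C},Y]$ by (7). Since $\beta\ne\pm\alpha$ and $\beta+\alpha\notin R_0$, the claim follows.

Every root in $R_U$ occurs as some $\alpha+\beta$ in (10), because $\rho$ is injective. Every root in $R_V$ occurs as some $\alpha$, because the common kernel of $\rho(U)$ is a proper submodule of $V$, hence zero.

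By the parallelogram law, $\alpha+\beta$ and $\alpha-\beta$ can both be roots only if there are two root lengths and $\alpha,\beta$ are short. In type $G_2$, one of $\alpha\pm\beta$ is then short. In the other types, both are long.

In type $G_2$ it follows that $R_V=\{\pm\alpha,\pm\beta\}$. Then (8) embeds a space of dimension $10$ in $\mathfrak{so}(4)$, which is impossible.

In the other types, $R_V$ consists of short roots and $R_U$ of long roots. As $U$ and $V$ are $\mathfrak h$-modules, we obtain:

> (∗) A short root $\delta$ lies in $R_V$ if, for some $\varepsilon\in R_U\cup R_V$, the sum $\varepsilon+\delta$ is a root whose length differs from that of $\varepsilon$.

**Type $B_n$, $n\ge2$.** We may assume $e_1+e_2\in R_U$. By (∗), first $e_1$ and then every $e_j$ lies in $R_V$. Thus $\mathfrak h\oplus U=\mathfrak{so}(2n)$ and $V=\mathbb R^{2n}$. A full-rank subalgebra of $\mathfrak{so}(2n)$ is a block sum of algebras $\mathfrak u(k)$ and $\mathfrak{so}(2k)$. Irreducibility of $V$ gives $\mathfrak h=\mathfrak u(n)$, which is row 3.

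**Type $C_n$, $n\ge3$.** We may assume $2e_1\in R_U$. For $j>1$, (∗) gives $e_1\pm e_j\in R_V$, and (10) gives $2e_j\in R_0$. Hence $R_U=\{\pm2e_1\}$ and $R_0\perp e_1$. The roots $\pm e_1\pm e_j$ therefore define a submodule of $V$, which must be all of $V$. This is row 8.

**Type $F_4$.** Each short root lies in a subsystem $B_4$ containing all the long roots. The argument for $B_n$ puts every short root in $R_V$. Then $\mathfrak h\subset\mathfrak{so}(9)$, and $V\cap\mathfrak{so}(9)$ is a proper nonzero submodule of $V$. This is a contradiction.

### 4.3. The case $\operatorname{rank}\mathfrak h<\operatorname{rank}\mathfrak g$ and $\dim U>1$

Now $U$ or $V$ has a zero weight, so all weights of that module lie in the root lattice of $\mathfrak h$. Since $U\subset\Lambda^2V$, *the weights of $U$ lie in the root lattice* in either case.

Write $\mathfrak h=\mathfrak h'\oplus\mathfrak n$ as a sum of ideals, where $\mathfrak n$ is the kernel of the action on $U$. The centre of $\mathfrak h$ lies in $\mathfrak n$. So $\mathfrak h'$ is semisimple and nonzero, and $U=[\mathfrak h',U]$.

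#### Step 1. Applying the inequality

Put $\mathcal E=\mathfrak h'\oplus U\subset\mathfrak{so}(V)$, and let $W\subset V$ be a minimal nonzero $\mathcal E$-invariant subspace. Since $\mathfrak n$ commutes with $\mathcal E$, the $\mathcal E$-isotypic components of $V$ are $\mathfrak h$-invariant. Hence $V\cong W^q$ for some $q$, and restriction embeds $\mathcal E$ in $\mathfrak{so}(W)$.

Let $\mathbb F\in\{\mathbb R,\mathbb C,\mathbb H\}$ be the commutant of $\mathcal E$ on $W$. Restricting an element of $\mathfrak n$ to $W$ and projecting orthogonally back to $W$ gives an element of $\operatorname{Im}\mathbb F$. Projecting (7) to $W$ thus gives $\rho(X)Y\in\mathfrak a_XY$ for $Y\in W$, where
$$\mathfrak a=\mathfrak h'\oplus\operatorname{Im}\mathbb F$$
and $\operatorname{Im}\mathbb F$ acts trivially on $U$. Also $U\not\subset\mathfrak a|_W$, since otherwise $U=[\mathfrak h',U]\subset\mathfrak h'$. Proposition 3 gives a simple ideal $\mathfrak s\subset\mathfrak a$ satisfying (6).

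If $\mathfrak s=\operatorname{Im}\mathbb H$, then (6) with $z=i$ gives $\dim W<8$. So $W=\mathbb H$ and $\mathcal E\subset\mathfrak{sp}(1)$, contrary to $\dim\mathcal E>\dim\mathfrak h'\ge3$. Therefore $\mathfrak s\subset\mathfrak h'$.

#### Step 2. Only three possibilities remain

We show that $(\mathfrak h',\mathcal E,W)$ is one of
$$(\mathfrak g_2,\mathfrak{so}(7),\mathbb R^7),\qquad(\mathfrak{spin}(7),\mathfrak{so}(8),\mathbb R^8),\qquad(\mathfrak{sp}(n),\mathfrak{su}(2n),\mathbb C^{2n}),\ n\ge2.\tag{11}$$

Being $\mathfrak h$-irreducible, $U$ and $V$ are isotypic as $\mathfrak s$-modules. Both are nontrivial. Let $W_0\subset W$ be an irreducible $\mathfrak s$-submodule. For $z$ in a Cartan subalgebra of $\mathfrak s$ we have $|z|^2_M=\sum\nu(z)^2$, summed over the weights of $M$ with multiplicity. By (6), *neither $U$ nor $W$ has all the roots of $\mathfrak s$ among its weights.*

Let $\theta$ be the highest root and $\theta_s$ the highest short root, with $\theta_s=\theta$ in the simply laced types. Write $\mu\preceq\lambda$ if $\lambda-\mu$ is a sum of positive roots. The dominant weights of the irreducible module with highest weight $\lambda$ are the dominant $\mu\preceq\lambda$ [Hu, §21.3].

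Every nonzero dominant $\lambda$ in the root lattice satisfies $\lambda\succeq\theta_s$. In types $B_n$, $F_4$ and $G_2$, it satisfies $\lambda\succeq\theta$ unless $\lambda=\theta_s$. For $B_n$ this is clear in coordinates. For $F_4$ and $G_2$ it follows because it holds for $2\theta_s$ and for the fundamental weights other than $\theta_s$.

Consequently all short roots are weights of $U$, and $\mathfrak s$ is not simply laced. Let $L$ be the absolutely irreducible real module with highest weight $\theta_s$. In types $B_n$ and $C_n$, put $I(M)=\sum\nu_1^2$ in the standard coordinates. Then (6) becomes
$$I(U)+I(W)<I(\mathfrak s).$$

**Type $C_n$, $n\ge2$.** Here $I(\mathfrak s)=4n+4$ and $I(U)\ge I(L)=4n-4$, so $I(W)<8$. A nonzero Weyl orbit contributes at least $8$ to $I$, unless it is $\{\pm e_j\}$, or $n=2$ and it is $\{\pm e_1\pm e_2\}$. Thus $W_0$ is $\mathbb H^n$ or $\mathbb R^5$. Both have $I=4$, so $W=W_0$.

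The case $\mathbb R^5$ is impossible, since then $\mathfrak{so}(W)=\mathfrak s$. In the other case,
$$\mathfrak{so}(\mathbb H^n)=\mathfrak{sp}(n)\oplus\mathfrak{sp}(1)\oplus\bigl(L\otimes\mathfrak{sp}(1)\bigr),$$
where $L$ is the space of traceless quaternionic Hermitian matrices. So $U$ is a multiple of $L$. Since $I(U)<4n\le2I(L)$, we get $U=L\otimes J$ for a unit imaginary quaternion $J$. By Schur's lemma $\mathfrak h'=\mathfrak s$, and $\mathcal E=\mathfrak{su}(2n)$ for the complex structure $J$.

**Types $B_n$ ($n\ge3$), $F_4$ and $G_2$.** By the remarks on weights, $U$ is a multiple of $L$. Likewise $W_0=L$, unless $\mathfrak s$ has type $B_n$ and the weights of $W_0$ are half-integral.

In that case $I(W_0)\ge\frac14\dim W_0$. Since $I(\mathfrak s)=4n-2$ and $I(L)=2$, we get
$$\dim W_0<16(n-1).$$
If $W_0$ is not the spin module, its weights include the orbits of $(\frac12,\dots,\frac12)$ and $(\frac32,\frac12,\dots,\frac12)$. Its dimension is then at least $(n+1)2^n$, which is too large. The real spin module has dimension $8,16,64,128$ for $n=3,4,5,6$, and at least $2^n$ in general. So only $\mathbb R^8$ for $n=3$ and $\mathbb R^{16}$ for $n=4$ remain.

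In every case $W_0$ is absolutely irreducible. Hence $V=W_0\otimes N$, where the ideal of $\mathfrak h$ complementary to $\mathfrak s$ acts on $N$. By (7),
$$\rho(X)(y\otimes v)\in W_0\otimes v+y\otimes N.$$
For nonzero $v\perp v'$, the block of $\rho(X)$ from $W_0\otimes v$ to $W_0\otimes v'$ therefore preserves every line in $W_0$, so it is a scalar. This scalar is an $\mathfrak s$-invariant linear function of $X\in U$, hence zero.

Thus $\rho(X)$ preserves every subspace $W_0\otimes v$, which means that $U\subset\mathfrak{so}(W_0)\otimes1$. It follows that $\mathfrak h'=\mathfrak s$, that $W=W_0$, and that $L$ occurs in $\mathfrak{so}(W)/\mathfrak s$.

This quotient is zero for $\mathfrak{so}(2n+1)$ on $\mathbb R^{2n+1}$. It is irreducible of dimension $84$ for $\mathfrak{spin}(9)$ on $\mathbb R^{16}$, and irreducible of dimension $273$ for $\mathfrak f_4$ on $\mathbb R^{26}$. None of these contains $L$. For $\mathfrak g_2$ on $\mathbb R^7$ and $\mathfrak{spin}(7)$ on $\mathbb R^8$ it equals $L=\mathbb R^7$. This proves (11).

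#### Step 3. The multiplicity $q$

In the three cases of (11), $\mathbb F=\mathbb R,\mathbb R,\mathbb C$. The algebra $\mathfrak h'$ preserves a nonzero alternating $\mathbb F$-multilinear form $\omega$ on $W$ of degree $d=3,4,2$, respectively. These are the associative form, the Cayley form and the symplectic form.

Identify $V$ with $\operatorname{Hom}_{\mathbb F}(\mathbb F^q,W)$, so that $\mathfrak n$ lies in $\mathfrak{so}(q)$ or $\mathfrak u(q)$. The function $Y\mapsto|Y^*\omega|^2$ is $H$-invariant. By (7), it is also invariant under the group $SO(7)$, $SO(8)$ or $SU(2n)$ with Lie algebra $\mathcal E$.

This group is transitive on orthonormal $d$-frames in $W$. If $q\ge d$, then $|\omega(y_1,\dots,y_d)|$ is therefore constant on such frames. But $\omega$ vanishes on some frame, because $d<\dim_{\mathbb F}W$. Hence $q<d$.

In the real cases, $\mathfrak n$ acts irreducibly on $\mathbb R^q$ with $q\le3$, so $\mathfrak n=\mathfrak{so}(q)$. In the complex case, $q=1$ and $\mathfrak n\subset\mathfrak u(1)$.

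#### Step 4. Identifying $\mathfrak g$

If $\mathfrak h'=\mathfrak g_2$ and $q=1$, then $\dim\mathfrak g=28$, so $\mathfrak g=\mathfrak{so}(8)$. The only nontrivial $8$-dimensional $\mathfrak g_2$-module is $\mathbb R^7\oplus\mathbb R$. This is row 1.

In all other cases, an element of $SO(2)$, $Spin(7)$ or $Sp(n)$ in $\operatorname{Ad}H$ acts as $-1$ on $V$. By (8), it fixes $\mathfrak k=\mathfrak h\oplus U$. So $(\mathfrak g,\mathfrak k)$ is a symmetric pair with isotropy algebra $\mathcal E\oplus\mathfrak n\subset\mathfrak{so}(V)$.

In the complex case, $J$ is skew and commutes with $\mathfrak k$. Extended by zero on $\mathfrak k$, it is a derivation of $\mathfrak g$, and hence comes from the centre of $\mathfrak k$. Thus $\mathfrak n=\mathfrak u(1)$.

A symmetric pair of compact type is determined by its isotropy representation. Indeed, that representation determines the Killing form of $\mathfrak g$ on $\mathfrak k$, and then the bracket $V\times V\to\mathfrak k$ by invariance. We obtain:

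- $\mathfrak k=\mathfrak{so}(7)\oplus\mathfrak{so}(2)$ on $\mathbb R^7\otimes\mathbb R^2$, which is row 2;
- $\mathfrak k=\mathfrak{so}(8)\oplus\mathfrak{so}(q)$ on $\mathbb R^8\otimes\mathbb R^q$ with $q=1,2,3$, which are rows 5, 10 and 11;
- $\mathfrak k=\mathfrak u(2n)$ on $\mathbb C^{2n}$, which is row 7.

This proves that the list is complete. ∎

## 5. Theorem A: the converse

In rows 2–11, put $U=\mathfrak k\cap\mathfrak h^\perp$ and $V=\mathfrak k^\perp$. Since $[U,V]\subset V$, condition (3) reduces to $[X,Y]\in[\mathfrak h_X,Y]$. We check this for $X\ne0$. Rows 4, 6 and 9 were checked in §4.1.

**Rows 2, 5, 10 and 11.** In row 2, $X$ acts on $\mathbb R^7=\mathbb R\oplus\mathbb C^3$ by a cross product, that is, as $0\oplus ci$ with $c\in\mathbb R$. Its stabilizer contains $\mathfrak{su}(3)$. In the other rows, $X$ acts on $\mathbb R^8=\mathbb C^4$ by Clifford multiplication, that is, as $ci$. Its stabilizer contains $\mathfrak{su}(4)$.

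Put $r=3$ or $r=4$ accordingly. Then $Y$ is a tuple of fewer than $r$ vectors, so their components in $\mathbb C^r$ lie in a complex hyperplane. Some element of $\mathfrak{su}(r)$ acts as $ci$ on that hyperplane, as required.

**Rows 3, 7 and 8.** We split the orthogonal complement of $\ker X$ in $V$ into orthogonal $X$-invariant blocks. For each block, $\mathfrak h_X$ will contain a subalgebra that acts only on that block and is transitive on its spheres. This suffices because $X$ is skew.

- In row 3, $X$ is skew and antilinear on $\mathbb C^n$. Take blocks spanned by $v,iv,Xv,iXv$, where $v$ is an eigenvector of $X^2$. On each block, the centralizer of $i$ and $X$ is $\mathfrak{sp}(1)$.
- In row 7, $X=S\otimes J$ with $S$ quaternionic Hermitian. Diagonalize $S$ and use $\mathfrak{sp}(1)^n$.
- In row 8, use the single block $\mathbb H^n$ and $\mathfrak{sp}(n)$.

**Two inequivalent summands.** In rows 2–11 we now have $[\mathfrak k,Y]=[\mathfrak h,Y]$ for all $Y\in V$. Since $V$ is $\mathfrak k$-irreducible, it is $\mathfrak h$-irreducible.

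The module $U$ is a line, or $\mathbb R^7$, or the isotropy module of $SO(2n)/U(n)$, $SU(2n)/Sp(n)$ or $Sp(1)/U(1)$. So it is irreducible too.

The dimensions of $U$ and $V$ differ, except in row 3 with $n=3$, where $-1\in U(3)$ distinguishes the two modules. Hence the invariant metrics form a two-parameter family. The scalar ones are normal, and the others are GO by Lemma 2.

**Row 1.** Here $\mathfrak m=\mathbb R^7\otimes\mathbb R^2$, so the invariant metrics form a three-parameter family. If $A$ is not scalar, both eigenspaces are copies of $\mathbb R^7$. The bracket $[X,Y]$ has no $\mathfrak h$-component, because $U$ and $V$ are orthogonal submodules.

Every $G_2$-equivariant bilinear map $\mathbb R^7\times\mathbb R^7\to\mathbb R^7$ is a multiple of the cross product. The argument for row 2 therefore applies to both $[X,Y]_U$ and $[X,Y]_V$, and gives (3). ∎

## 6. Proof of Theorem B

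Decompose $\mathfrak g$ orthogonally into minimal ideals $\mathfrak g_j$. There are at least two. Let $D_j$ and $P$ be the orthogonal projections onto $\mathfrak g_j$ and $\mathfrak m$, and put $S_j=PD_j|_{\mathfrak m}$. Then $\sum S_j=1$.

Suppose that $A^{-1}=\sum c_jS_j$, and put $D=\sum c_jD_j$. Then $Z(\xi)=DA\xi-\xi$ lies in $\mathfrak h$. It solves (1), because $[DA\xi,A\xi]=0$. (This way of writing the inverse metric is also used in [AYZZ].) By Lemma 1, it suffices to show that *the $S_j$ span the symmetric equivariant operators on $\mathfrak m$.*

We use the equivariant map $\phi=D_1|_{\mathfrak m}-S_1:\mathfrak m\to\mathfrak h$. Note that an ideal of $\mathfrak h$ containing a copy of each summand of $\mathfrak m$ must equal $\mathfrak h$, since its complement acts trivially on $\mathfrak m$.

**Inequivalent summands.** The space of operators has dimension $2$, so we need only show that $S_1$ is not scalar. Suppose $S_1=c$. Then $c\ne0,1$, since $\mathfrak h$ contains no nonzero ideal of $\mathfrak g$.

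It follows that $D_1\phi=(1-c)D_1|_{\mathfrak m}$ is injective. Hence $\phi(\mathfrak m)=\mathfrak h$ and $D_1\mathfrak h=D_1\mathfrak m=\mathfrak g_1$. So $D_1:\mathfrak h\to\mathfrak g_1$ is an isomorphism of Lie algebras. But $\mathfrak h=\phi(\mathfrak m)$ is a direct sum of two nonzero ideals, contradicting the minimality of $\mathfrak g_1$.

**Equivalent summands.** Suppose first that $\phi=0$. Then $D_1$ preserves $\mathfrak m$ and $\mathfrak h$, and $\mathfrak m$ has one summand in $\mathfrak g_1$ and one in $\mathfrak g_1^\perp$. Each of $\mathfrak h\cap\mathfrak g_1$ and $\mathfrak h\cap\mathfrak g_1^\perp$ annihilates one summand, hence both. So $\mathfrak h=0$ and $G/H$ is a $2$-torus, which is not simply connected.

Thus $\phi\ne0$, and both summands are isomorphic to a minimal ideal of $\mathfrak h$. By faithfulness, this ideal is all of $\mathfrak h$ and is simple. As an $\mathfrak h$-module, $\mathfrak g$ consists of three copies of $\mathfrak h$. So each $\mathfrak g_j$ is simple and consists of one or two copies.

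If $\mathfrak g_j$ consisted of two copies, the pair $(\mathfrak g_j,D_j\mathfrak h)$ would have an equivariant isomorphism $Z$ from its isotropy module onto its isotropy algebra. By (2), $Z$ would solve (1) for that pair with $A=1$, contrary to Lemma 1.

Hence $\mathfrak g=\mathfrak h\otimes\mathbb R^3$ with $\mathfrak h$ embedded diagonally. We have $\mathfrak m=\mathfrak h\otimes\Pi$ for a plane $\Pi=\{\sum t_jx_j=0\}$ with all $t_j>0$. Symmetric equivariant operators on $\mathfrak m$ correspond to quadratic forms on $\Pi$, and $S_j$ corresponds to $t_jx_j^2$. The squares of three pairwise independent linear forms on a plane span all quadratic forms. ∎
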